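\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\wk}{\mathrm{weak}}

\begin{document}

\title[Weak type estimates in the Weyl--H\"ormander calculus]
{A criterion for weak type estimates \\ in the Weyl--H\"ormander calculus \\
on modulation and Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, by a lacunarity condition, all H\"ormander metrics $g$ for
which the semiclassical operators with symbols in $S(1,g)$ are uniformly of
weak type $(1,1)$. The analogous condition on unit balls gives weak type on the
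modulation space $M^1$ and boundedness on $M^p$ ($1<p<\infty$). It is necessary
for weak type on $M^1$ in dimension one and for all Beals--Fefferman metrics.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

Feichtinger's modulation spaces $M^{p,q}$ \cite{Feichtinger} measure a function
by its size in phase space. They have been closely tied to pseudo-differential
operators since the work of Sj\"ostrand \cite{Sjostrand}, and symbols in
$S^0_{0,0}$ give bounded operators on all of them
\cite{Grochenig-Heil,Tachizawa,Toft}. Sugimoto and Tomita \cite{ST1} discovered
that this fails for $S^0_{1,\delta}$, $0<\delta<1$, when $q\neq2$, although the
Calder\'on--Vaillancourt theorem \cite{C-V} gives boundedness on $L^2$. On
$L^p$, $p\ne2$, the obstruction is $\rho<1$ instead of $\delta>0$ (see
\cite{Fefferman}). This contrast is pointed out in \cite{ST2}.

These classes, like those of Beals and Fefferman \cite{B-F}, are instances of
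the classes $S(1,g)$ of H\"ormander \cite{Hormander}. Every H\"ormander metric
$g$ gives bounded operators on $L^2$, and one would like to know which metrics
have a theory away from $L^2$. On Lebesgue spaces, Beals \cite{Beals1,Beals2}
gave necessary conditions and sufficient conditions, and Nagel and Stein
\cite{N-S} built a large family of calculi of Calder\'on--Zygmund type. Cardona,
Delgado and Mart\'inez-Flores \cite{CDM} recently proved weak type $(1,1)$
estimates, with a loss of order, for metrics attached to second order operators.
Pilipovi\'c and Prangoski \cite{P-P} described the general classes by
time-frequency shifts adapted to $g$. To our knowledge, no criterion for weak
type has been available for general metrics.

We show that one geometric condition governs both settings. The metric cuts
phase space into boxes, and we look at the boxes which meet a unit ball (for
modulation spaces) or a fiber $\{y\}\times\R^n$ (for Lebesgue spaces). Roughly,
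$g$ is \emph{lacunary} if these boxes form a bounded number of sequences along
which the metric grows geometrically. The definition is in Section
\ref{section2}.

\begin{thm}\label{1.1}
Let $g$ be any H\"ormander metric on $\R^{2n}$.
\begin{enumerate}
\item If $g$ is lacunary on unit balls, then every $a^w$ with $a\in S(1,g)$ is
of weak type on $M^{1,1}$ and bounded on $M^{p,p}$ for $1<p<\infty$. If $n=1$,
or if $g$ is a Beals--Fefferman metric, lacunarity is also necessary for the
weak type estimates.
\item The operators $a^w(x,hD)$, $0<h\le1$, are uniformly of weak type $(1,1)$
for every $a\in S(1,g)$ if and only if $g$ is lacunary on fibers.
\end{enumerate}
\end{thm}

The metric of $S^0_{\rho,\delta}$ is lacunary on unit balls exactly when
$\delta=0$, and on fibers exactly when $\rho=1$. Thus the two obstructions above
are the same phenomenon. In general, the boxes may be tilted, their shapes need
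not be nested, and they need not accumulate at a single frequency. We also prove
that $S^0_{0,0}$ is the only class $S(1,g)$ with $g=g^\sigma$ which acts on
$M^{p,p}$ for some finite $p\ne2$.

Two limitations should be stated. For general metrics with $n\ge2$, we obtain
only a part of the converse in (1), namely condition \eqref{volume} below. Also,
we do not characterize boundedness for one fixed exponent $p$.

The proof of sufficiency is a Calder\'on--Zygmund decomposition carried out
inside the calculus, using the confined symbols of Bony and Lerner \cite{B-L}.
Replacing averages by operators adapted to the problem is an idea of Duong and
McIntosh \cite{D-M}; see also \cite{NOT} for several frequencies. Decomposing at
all heights at once comes from the theory of weak $H^1$ \cite{F-S}. For
necessity, Stokolos \cite{Stokolos} identified incomparable rectangles as the
obstruction to weak type for maximal functions, and Lemma \ref{3.7} (2) is an
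analogue of the porosity of Littlewood--Paley sets \cite{Lebedev}.

\section{Main Results}\label{section2}

For $X=(x,\xi)$ and $Y=(y,\eta)$ in $\R^{2n}$, put
$[X,Y]=\xi\cdot y-x\cdot\eta$. The Weyl operator with symbol $a$ is
\[
a^wf(x)=\frac1{(2\pi)^n}\iint e^{i(x-y)\cdot\xi}\,
a\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi,
\]
and $a^wb^w=(a\#b)^w$. We write $a^w(x,hD)$ for the Weyl operator of
$a(x,h\xi)$. For fixed $y$, $a(y,D)$ is the Fourier multiplier with symbol
$a(y,\cdot)$.

Let $\pi(Y)f(x)=e^{i\eta\cdot(x-y/2)}f(x-y)$ and
$V_\gamma f(Y)=(f,\pi(Y)\gamma)$. We take $\gamma(x)=ce^{-|x|^2/2}$, normalized
so that $V_\gamma:L^2(\R^n)\to L^2(\R^{2n})$ is an isometry. The norm of
$M^{p,q}$ is the $L^q_\eta(L^p_y)$-norm of $V_\gamma f$ (see \cite{Grochenig}),
and $M^p=M^{p,p}$. Put $\|F\|_\wk=\sup_{\lambda>0}\lambda|\{|F|>\lambda\}|$. An
operator $A$ is of \emph{weak type $(1,1)$} if $\|Af\|_\wk\le C\|f\|_{L^1}$, and
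of \emph{weak type on $M^1$} if $\|V_\gamma Af\|_\wk\le C\|f\|_{M^1}$, for all
$f\in\calS(\R^n)$.

A \emph{H\"ormander metric} is a family of positive definite quadratic forms
$g_X$ on $\R^{2n}$ such that, with
$g^\sigma_X(Z)=\sup_{Y\ne0}[Z,Y]^2/g_X(Y)$,
\begin{gather*}
g_X\le g_X^\sigma,\qquad
(g_X/g_Y)^{\pm1}\le C_0\big(1+g^\sigma_X(X-Y)\big)^{N_0},\\
(g_X/g_Y)^{\pm1}\le C_0\quad\text{if}\quad g_X(X-Y)\le 1/C_0 .
\end{gather*}
The class $S(1,g)$ is defined by
$|\partial_Z^\alpha a(X)|\le C_\alpha g_X(Z)^{\alpha/2}$, $\alpha=0,1,\dots$,
where $\partial_Z$ is the derivative along $Z$. We call a H\"ormander metric of
the form $|dx|^2/\varphi(X)^2+|d\xi|^2/\Phi(X)^2$ a \emph{Beals--Fefferman
metric}.

We fix a small $r\in(0,1)$ and a standard partition of unity
(\cite[Section 18.4]{Hormander}). It consists of points $X_j$ ($j\ge1$), forms
$g_j=g_{X_j}$, boxes $B_j=\{X:g_j(X-X_j)\le r^2\}$, and functions $\psi_j$ which
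are supported in $B_j$, are bounded in $S(1,g)$, and have sum $1$. The
concentric dilates $4B_j$ have bounded overlap, and $(g_X/g_j)^{\pm1}\le C_0$ on
$4B_j$.

We consider two cases. Each has slices $F_y$ ($y\in\R^d$) and quadratic forms
$G_0,G_j$ on $\R^d$.
\begin{itemize}
\item[(M)] $d=2n$, $F_y=y+U$ where $U$ is the closed unit ball, $G_0=|\cdot|^2$,
and $G_j=g_j+G_0$.
\item[(L)] $d=n$, $F_y=\{y\}\times\R^n$, $G_0=0$, and $G_j(\eta)=g_j(0,\eta)$.
\end{itemize}
Let $I_y=\{j:2B_j\cap F_y\ne\emptyset\}$. We say that $g$ is \emph{lacunary} (on
unit balls in case (M), on fibers in case (L)) if there are $N_*,K\ge1$ such
that, for every $y$, any $N_*$ distinct elements of $I_y$ include two, $i\ne j$,
with
\begin{equation}\label{lacunary}
4G_i\le G_j+KG_0 .
\end{equation}
We shall see that this implies
\begin{equation}\label{volume}
\sup_{y\in\R^d,\ v>0}\#\{j\in I_y: v\le\det G_j\le2v\}<\infty .
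\end{equation}

The following two theorems contain Theorem \ref{1.1}.

\begin{thm}\label{2.1}
Let $g$ be a H\"ormander metric, and consider case {\rm (M)}.
\begin{enumerate}
\item If $g$ is lacunary and $a\in S(1,g)$, then $a^w$ is of weak type on $M^1$
and bounded on $M^p$ for $1<p<\infty$. If also $g_X(t,0)\le C|t|^2$, then $a^w$
is bounded on $M^{p,q}$ for $1<p<\infty$, $1\le q\le\infty$.
\item If all $a^w$, $a\in S(1,g)$, are of weak type on $M^1$, then
\eqref{volume} holds. For $n=1$, and for Beals--Fefferman metrics,
\eqref{volume} implies lacunarity.
\item Suppose that all $a^w$, $a\in S(1,g)$, are bounded on one space $M^{p,q}$
with $1\le p,q<2$ or $2<p,q<\infty$. Then there is $C$ such that every unit ball
contains a point $X$ with $g_X\le C|\cdot|^2$. If moreover $g=g^\sigma$, then
$S(1,g)=S^0_{0,0}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{2.2}
For a H\"ormander metric $g$, the following are equivalent.
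\begin{enumerate}
\item For each $a\in S(1,g)$, $a^w(x,hD)$ is of weak type $(1,1)$ uniformly in
$0<h\le1$.
\item For each $a\in S(1,g)$, $a(y,D)$ is of weak type $(1,1)$ uniformly in
$y\in\R^n$.
\item $g$ is lacunary on fibers.
\end{enumerate}
In that case the operators in {\rm (1)} are uniformly bounded on $L^p$,
$1<p<\infty$.
\end{thm}

For example, with $\langle x\rangle=(1+|x|^2)^{1/2}$, the metric
$|dx|^2/\langle x\rangle^2+|d\xi|^2/(|\xi|^2+\langle x\rangle^{-1})$ is lacunary
in both senses, although its class is not contained in $S^0_{0,0}$.

\section{Proof}\label{section3}

We treat the two cases together as long as possible, and $x,y,z$ now denote
points of $\R^d$. Let $|\cdot|_j$ be the norm dual to $G_j^{1/2}$, with respect
to $[\cdot,\cdot]$ in case (M) and to the scalar product in case (L). Thus
\begin{equation}\label{dual}
|t|_j^2=\min_{t=t_1+t_2}\big(g_j^\sigma(t_1)+|t_2|^2\big)\quad\text{in (M)},
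\qquad |t|_j^2=\min_{\tau}g_j^\sigma(t,\tau)\quad\text{in (L)}.
\end{equation}
Let $R_j=\{|t|_j\le1\}$ and $\nu_j=|R_j|=c(\det G_j)^{1/2}$. Then
$G_i\le s^2G_j$ means $R_i\subset sR_j$. In case (M) we have $U\subset R_j$ and
\begin{equation}\label{total}
\sum_{j\in I_y}\nu_j^{-1}\sim1 .
\end{equation}
Indeed, the sets $2B_j\cap F_y$ cover $F_y$ and have measure at most $C/\nu_j$,
while the sets $3B_j\cap(y+2U)$, $j\in I_y$, have bounded overlap and measure at
least $c/\nu_j$.

Let $P_j$ be $B_j$ in case (M), and the projection of $B_j$ to the space
variable in case (L). Put
\[
\omega_j(y)=2+\min_{z\in P_j}|y-z|_j,\qquad
W_j^N(x,y)=\nu_j^{-1}\big(\omega_j(y)+|x-y|_j\big)^{-N}.
\]
For $\tau\ge0$ we have
\begin{equation}\label{tail}
\int_{|x-y|_j\ge\tau}W_j^{N+d+1}(x,y)\,dx\le C\omega_j(y)^{-N}(1+\tau)^{-1}.
\end{equation}
The exponent $N$ will always be sufficiently large, and ``dyadic $T$'' means
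$T\in\{2,4,8,\dots\}$.

The value of a quadratic form on a set means its infimum there. Put
$\Delta_{jk}=1+g_j^\sigma(B_j-B_k)$. A sequence $(a_j)$ is \emph{confined} if,
for all $\alpha$ and $N$,
\begin{equation}\label{confined}
|\partial_Z^\alpha a_j(X)|\le C_{\alpha,N}\,g_j(Z)^{\alpha/2}
\big(1+g_j^\sigma(X-B_j)\big)^{-N}.
\end{equation}
An example is $a_j=a\psi_j$ with $a\in S(1,g)$. We use the following standard
facts.

\begin{lem}[\cite{B-C,B-L}, {\cite[Chapter 2]{Lerner}}]\label{3.1}
Let $(a_j)$ and $(b_j)$ be confined.
\begin{enumerate}
\item $(g_j/g_k)^{\pm1}\le C\Delta_{jk}^{N_0}$, and
$\sum_k(\Delta_{jk}^{-N}+\Delta_{kj}^{-N})\le C$ for large $N$.
\item For each $N$, the function $\Delta_{jk}^N\,a_j\#b_k$ satisfies
\eqref{confined} both for the index $j$ and for the index $k$, uniformly in
$j,k$.
\item $\sum_j a_j^w$ converges strongly on $L^2$, and its norm is at most $C$.
\end{enumerate}
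Each constant depends only on $n$, $C_0$, $N_0$, $r$ and finitely many of the
constants in \eqref{confined}.
\end{lem}

In case (M), let $V=V_\gamma$ and $e_y=\pi(y)\gamma$. In Lemmas \ref{3.2} and
\ref{3.5} we also allow $e_y=\pi(y)\gamma_1$, with $\gamma_1$ in a bounded
subset of $\calS(\R^n)$. In case (L), let $V$ be the identity and $e_y$ the
Dirac mass at $y$.

\begin{lem}\label{3.2}
If $(a_j)$ is confined, then $|Va_j^we_y(x)|\le C_NW_j^N(x,y)$ for all $N$.
\end{lem}

\begin{proof}
Let $u=(x+y)/2$. In case (M),
\begin{equation}\label{kernel}
|Va_j^we_y(x)|=\Big|\int a_j(Z)\,\Gamma(Z-u)\,e^{-i[x-y,Z]}\,dZ\Big|,
\end{equation}
where $\Gamma\in\calS(\R^{2n})$ is a multiple of the cross Wigner distribution
of $\gamma_1$ and $\gamma$. If $\gamma_1=\gamma$, then $\Gamma(Z)=ce^{-|Z|^2}$.
The amplitude, and its derivatives along vectors with $G_j\le1$, are bounded by
\[
C\big(1+g_j^\sigma(Z-B_j)+|Z-u|^2\big)^{-2N}
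\le C\omega_j(u)^{-N}\big(1+g_j(Z-X_j)+|Z-u|^2\big)^{-N},
\]
by \eqref{dual} and $g_j\le g_j^\sigma$. The last factor has integral at most
$C/\nu_j$. Integration by parts therefore gives the bound
$C\nu_j^{-1}\omega_j(u)^{-N}(1+|x-y|_j)^{-N}$. This suffices, because
$\omega_j(y)\le\omega_j(u)+|x-y|_j$. In case (L) the same argument applies to
$a_j^we_y(x)=(2\pi)^{-n}\int a_j(u,\xi)e^{i(x-y)\cdot\xi}d\xi$.
\end{proof}

Call a nonempty family $\calR$ of ellipsoids centered at $0$ \emph{admissible}
if their volumes are bounded and, in case (M), each of them contains $U$. For
such a family put
\[
s(j)=\inf\{s>0:R_j\subset sR\ \text{for some}\ R\in\calR\}\in(0,\infty).
\]

\begin{lem}\label{3.3}
Let $g$ be lacunary. There is $\kappa\ge1$ such that the following hold, where
$\calR$ is admissible and
\[
J=J(y,\calR)=\{j:s(j)>\omega_j(y)^\kappa\}.
\]
The constants do not depend on $y$, $v$ or $\calR$.
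\begin{enumerate}
\item $\sum_{v\le\nu_j\le2v}\omega_j(y)^{-N}\le C$.
\item For $0<\epsilon\le1$,
\[
\sum_{j\in I_y,\ s(j)>2^\kappa}s(j)^{-\epsilon}
+\sum_{j\in J}s(j)^{-\epsilon}\omega_j(y)^{-N}\le C_\epsilon .
\]
\item Let $T\ge2$. From any finite set of pairs $(y,j)$ with $\omega_j(y)\le T$
one can select pairs $(z,k)$ so that the sets $z+TR_k$ overlap at most
$T^\kappa$ times, and each original $y+R_j$ lies in one of the sets
$z+T^\kappa R_k$.
\item In case {\rm (L)}, $\sum_{j\notin J}s(j)\omega_j(y)^{-N}\le C$, and
\[
\sum_{j\in J}\nu_j^{-1}\omega_j(y)^{-N}
+\sum_{j\notin J}\min(1,\operatorname{diam}R_j)\,\omega_j(y)^{-N}<\infty .
\]
\end{enumerate}
\end{lem}

\begin{proof}
We first move boxes onto slices. Suppose $\omega_j(y)\le T$. By \eqref{dual}
there is $Y$ with $g_j^\sigma(Y-B_j)\le T^2$, where $|Y-y|\le T$ in case (M) and
$Y\in F_y$ in case (L). Choose $j'$ with $Y\in B_{j'}$. Then
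$\Delta_{jj'}\le1+T^2$, and $j'$ belongs to one of $CT^d$ sets $I_z$. By Lemma
\ref{3.1} (1), there is thus $\kappa_0$ with the following property.
\begin{itemize}
\item[$(*)$] For $T\ge2$, the set $\{j:\omega_j(y)\le T\}$ splits into at most
$T^{\kappa_0}$ classes. Each class has an injection $j\mapsto j'$ into some
$I_z$ such that $T^{-\kappa_0}R_{j'}\subset R_j\subset T^{\kappa_0}R_{j'}$. In
case (L), $z=y$.
\end{itemize}
By Ramsey's theorem, a large subset of $I_z$ contains a long sequence whose
consecutive terms satisfy \eqref{lacunary}. Hence, for each $\theta>0$, any
$N_\theta$ elements of $I_z$ include $i\ne j$ with
\begin{equation}\label{iterated}
G_i\le\theta G_j+KG_0 .
\end{equation}

(1) In case (L), \eqref{iterated} with $\theta<1/4$ is incompatible with
$\nu_i,\nu_j\in[v,2v]$. In case (M) it gives
$(\nu_i/\nu_j)^2\le(\theta+K)^{d-1}(\theta+K/\Lambda)$, where
$\Lambda\ge c\nu_j^{2/d}$ is the largest eigenvalue of $G_j$. This is again
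incompatible if $\theta$ is small and $v$ is large, and bounded $v$ are covered
by \eqref{total}. So \eqref{volume} holds. By $(*)$, at most
$CT^{\kappa_0}\log T$ indices satisfy $\omega_j(y)\le T$ and
$v\le\nu_j\le2v$. Now sum over dyadic $T$.

(2) Admissibility and \eqref{iterated} give $s(i)^2\le\theta s(j)^2+K$. With
$\theta=1/16$, it follows that boundedly many $j\in I_z$ have
$s_0\le s(j)\le2s_0$, provided $s_0^2\ge2K$. Thus the sum of $s(j)^{-\epsilon}$
over $j\in I_z$ with $s(j)^2\ge2K$ is bounded. Take $\kappa$ with
$2^{\kappa-2\kappa_0}\ge\sqrt{2K}$. If $j\in J$ and $T/2<\omega_j(y)\le T$, then
$s(j')\ge\sqrt{2K}$ and $s(j)\ge T^{-\kappa_0}s(j')$. Sum again over the classes
and over dyadic $T$.

(3) Let $S_0=\sqrt K(2T)^{2\kappa_0}$. Examine the pairs in order of decreasing
$\nu_j$. Discard $(y,j)$ if there is an already selected $(z,k)$ such that
$y+TR_j$ meets $z+TR_k$ and $R_j\subset S_0^dR_k$; otherwise select it. For a
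discarded pair, $y+R_j\subset z+3TS_0^dR_k$.

The selected pairs with $x\in z+TR_k$ have distinct indices, and
$\omega_k(x)\le2T$. Suppose that $N_*$ of these indices lie in one class of
$(*)$. By \eqref{lacunary} and $G_0\le G_j$, two of them satisfy
$R_i\subset S_0R_k$. If $\nu_i\ge\nu_k$, this also gives
$R_k\subset S_0^{d-1}R_i$. In either order, the later of the two would have been
discarded. So the overlap is at most $N_*(2T)^{\kappa_0}$, and (3) holds for
large $\kappa$.

(4) In case (L), \eqref{lacunary} is the strict partial order
$2R_i\subset R_j$. By Dilworth's theorem, $I_y$ is a union of fewer than $N_*$
chains. Along a chain, each of $s(j)$, $\nu_j$ and $\operatorname{diam}R_j$ at
least doubles at every step. Let $T/2<\omega_j(y)\le T$. If $j\in J$, then
$s(j')\ge1$, and $\sum\nu_{j'}^{-1}$ converges on that part of a chain. If
$j\notin J$, then $s(j')\le T^{\kappa+\kappa_0}$. On that part of a chain,
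$\sum s(j')\le2T^{\kappa+\kappa_0}$ and
$\sum\min(1,\operatorname{diam}R_{j'})\le C_{y,\calR}\log T$. We conclude by
$(*)$.
\end{proof}

In the next two lemmas $g$ is lacunary, and $\mu$ is a positive measure on
$\R^d$ with finite support and total mass $\|\mu\|$. Let
$\beta=(\kappa+\kappa^2)(d+1)$. Fix an exponent $N_1\ge2\beta+3$ for which Lemma
\ref{3.3} (1) holds, and put
\[
A_j(y)=\int W_j^{N_1}(x,y)\,d\mu(x).
\]
We have $W_j^N(\cdot,y)\le C\nu_j^{-1}\sum_{T}T^{-N}\mathbf 1_{y+TR_j}$, the sum
being over dyadic $T\ge\omega_j(y)$. Hence, for any positive measure $\mu'$, the
inequality $\int W_j^N(x,y)\,d\mu'(x)>\lambda$ implies
\begin{equation}\label{layer}
\mu'(y+TR_j)>c\lambda T^{N-1}\nu_j
\quad\text{for some dyadic}\ T\ge\omega_j(y).
\end{equation}

\begin{lem}\label{3.4}
Given $\lambda>0$ and finitely many pairs $(y,j)$ with $A_j(y)>\lambda$, there
is a finite family $\calQ$ of ellipsoids of the form $z+T^\kappa R_k$, $T\ge2$,
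such that each $y+R_j$ lies in one of them and
\[
\sum_{Q\in\calQ}\Big\{\lambda|Q|+\big(\lambda\mu(Q)|Q|\big)^{1/2}\Big\}
\le C\|\mu\|.
\]
\end{lem}

\begin{proof}
Group the pairs according to the number $T$ in \eqref{layer}, and apply Lemma
\ref{3.3} (3) to each group. This gives families $\calQ_T$ of ellipsoids
$z+T^\kappa R_k$ with
\[
\Sigma_T:=\sum_{Q\in\calQ_T}|Q|\le CT^{\beta+1-N_1}\|\mu\|/\lambda .
\]
For $\alpha>0$, consider those $Q=z+T^\kappa R_k\in\calQ_T$ with
$\mu(Q)>\alpha|Q|$. Lemma \ref{3.3} (3), with $T^\kappa$ in place of $T$, shows
that the union of the corresponding sets $z+R_k$ has measure at most
$T^{\kappa^2(d+1)}\|\mu\|/\alpha$. These sets overlap at most $T^\kappa$ times,
so the measures of these $Q$ add up to at most $T^\beta\|\mu\|/\alpha$.
Therefore
\[
\sum_{Q\in\calQ_T}(\mu(Q)|Q|)^{1/2}
\le\int_0^\infty\min\Big(\Sigma_T,\frac{T^\beta\|\mu\|}\alpha\Big)
\frac{d\alpha}{2\sqrt\alpha}
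=2\big(T^\beta\|\mu\|\Sigma_T\big)^{1/2}.
\]
Both bounds are summable over dyadic $T$, and we take
$\calQ=\bigcup_T\calQ_T$.
\end{proof}

The next lemma is the main step. It is an $L^2$ estimate for a truncation which
may depend arbitrarily on the point $y$.

\begin{lem}\label{3.5}
Let $\lambda>0$ and $\Omega\subset\operatorname{supp}\mu$. For $y\in\Omega$, let
$|c_y|\le\mu(\{y\})$ and $J_y=J(y,\calR_y)$, where $\calR_y$ is admissible.
Suppose that $A_k(y)\le\lambda$ for all $k\in J_y$. If $(a_k)$ is confined and
has finitely many nonzero terms, then
\[
\Big\|\sum_{y\in\Omega}c_y\sum_{k\in J_y}a_k^we_y\Big\|_{L^2}^2
\le C\lambda\,\mu(\Omega),
\]
where $C$ depends on $(a_k)$ only through the constants in \eqref{confined}.
\end{lem}

\begin{proof}
Fix $y$, and write $J=J_y$, $W_k=W_k^N(\cdot,y)$, $\omega_k=\omega_k(y)$ and
$a=\sum a_k$. Since $\sum\psi_l=1$,
\begin{equation}\label{cotlar}
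\sum_{k\in J}a_k^we_y=a^wv_y+r_y,
\end{equation}
where, with convergence in $\calS'$,
\[
v_y=\sum_{k\in J}\psi_k^we_y=e_y-\sum_{l\notin J}\psi_l^we_y,\qquad
r_y=\sum_{k\in J,\ l\notin J}(a_k\#\psi_l-a_l\#\psi_k)^we_y .
\]

We use both expressions for $v_y$. In case (M), $\sum_jW_j$ converges uniformly,
by Lemma \ref{3.3} (1) and $\nu_j\ge|U|$. Also $|Ve_y|\le CW_0$, where
$W_0(x)=|U|^{-1}(2+|x-y|)^{-N}$. We count $0$ as an additional index outside
$J$, with $R_0=U$, $\nu_0=|U|$, $\omega_0=2$ and $s(0)\le1$. In case (L), $e_y$
is supported at $y$. By Lemma \ref{3.3} (4) and \eqref{tail}, $\sum_{k\in J}W_k$
converges uniformly, and $\sum_{l\notin J}W_l$ converges in $L^1$ outside each
neighborhood of $y$. In both cases, Lemmas \ref{3.1} and \ref{3.2} give, almost
everywhere,
\begin{equation}\label{majorant}
|Vv_y|+|Vr_y|\le C\sum_{k\in J}u_k,\qquad
u_k=\min\Big(W_k,\sum_{l\notin J}W_l\Big).
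\end{equation}

Let $\alpha_1,\dots,\alpha_d$ be the semi-axes of $R_k$ in coordinates in which
$R_l$ is the unit ball, and put $D_{kl}=\prod_i\max(\alpha_i,1/\alpha_i)$. Then
\[
\int(W_kW_l)^{1/2}dx
\le C(\omega_k\omega_l)^{-N/3}\frac{|R_k\cap R_l|}{(\nu_k\nu_l)^{1/2}}
\le C(\omega_k\omega_l)^{-N/3}D_{kl}^{-1/2}.
\]
We have $D_{kl}\ge\max(\nu_k/\nu_l,\nu_l/\nu_k)$. Since $R_k\subset D_{kl}R_l$,
we also have $D_{kl}\ge s(k)/s(l)\ge s(k)\omega_l^{-\kappa}$ for $l\notin J$.
Taking the geometric mean of these two bounds and using Lemma \ref{3.3} (1), we
get
\begin{equation}\label{mass}
\|u_k\|_{L^1}\le\sum_{l\notin J}\int(W_kW_l)^{1/2}dx
\le Cs(k)^{-1/4}\omega_k^{-N/3}.
\end{equation}

For $H\ge0$ and $y\in\Omega$, define
$\calM H(y)=\sup_{k\in J_y}\int W_k^N(x,y)H(x)\,dx$. H\"older's inequality,
\eqref{mass} and Lemma \ref{3.3} (2) give
\begin{equation}\label{holder}
\sum_{k\in J}\int u_kH
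\le\sum_{k\in J}\|u_k\|_{L^1}^{1/3}\big(\calM(H^{3/2})(y)\big)^{2/3}
\le C\big(\calM(H^{3/2})(y)\big)^{2/3}.
\end{equation}
If $\calM H(y)>\alpha$, then \eqref{layer} provides $k\in J_y$ and a dyadic
$T\ge\omega_k(y)$ with $\int_{y+TR_k}H>c\alpha T^{N-1}\nu_k$. Apply Lemma
\ref{3.3} (3) to these pairs for each $T$. A selected pair $(z,k)$ has
$A_k(z)\le\lambda$, so that
$\mu(z+T^\kappa R_k)\le C\lambda T^{\kappa N_1}\nu_k$. Hence
\[
\mu(\{y\in\Omega:\calM H(y)>\alpha\})
\le\frac{C\lambda}\alpha\sum_TT^{\kappa N_1+\kappa+1-N}\|H\|_{L^1}
\le\frac{C\lambda}\alpha\|H\|_{L^1}.
\]
The operator $\calM$ is also bounded on $L^\infty$. By interpolation,
\[
\int_\Omega\big(\calM(H^{3/2})\big)^{4/3}d\mu\le C\lambda\|H\|_{L^2}^2 .
\]
By \eqref{majorant}, \eqref{holder} and duality, $\sum c_yv_y$ and $\sum c_yr_y$
therefore have $L^2$-norms at most $C(\lambda\mu(\Omega))^{1/2}$. The lemma
follows from \eqref{cotlar} and Lemma \ref{3.1} (3).
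\end{proof}

\noindent
{\it Proof of sufficiency in Theorems \ref{2.1} and \ref{2.2}}.
Let $g$ be lacunary and $a_k=a\psi_k$. We show that $Va^wV^*$ is of weak type
$(1,1)$ on $\R^d$. Since $V^*V$ is the identity and $(a^w)^*=\bar a^w$, the
$M^p$ and $L^p$ estimates then follow by interpolation and duality. By Lemma
\ref{3.1} (3), we may replace $a$ by a finite sum of the $a_k$. The kernel
$Va^we_y(x)$ is then continuous. Using Riemann sums and Fatou's lemma, it is
enough to prove
\begin{equation}\label{goal}
|\{|Va^wf|>3\lambda\}|\le C\|\mu\|/\lambda
\end{equation}
for finite sums $f=\sum c_ye_y$, where $\mu$ has mass $|c_y|$ at $y$. Below, $y$
ranges over the support of $\mu$.

\smallskip
{\it Case} (L). Let $\calR_y=\{R_j:A_j(y)>\lambda\}$. The volumes in this family
are at most $\|\mu\|/\lambda$. The family is not empty: the boxes with
$\omega_j(y)=2$ cover the fiber, so $\sum\nu_j^{-1}=\infty$ over them, and
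$\inf\nu_j=0$ over them by \eqref{volume}. Lemma \ref{3.5} applies with
$J_y=J(y,\calR_y)$, and it controls $\sum_yc_y\sum_{k\in J_y}a_k^we_y$ in $L^2$.

By Lemma \ref{3.4} and monotone convergence, the union $E$ of all sets $y+R$,
$R\in\calR_y$, has measure at most $C\|\mu\|/\lambda$. For $x\notin E$ we have
$|x-y|_k\ge1/s(k)$, where $s$ refers to $\calR_y$. Lemma \ref{3.2}, \eqref{tail}
and Lemma \ref{3.3} (4) give
\[
\sum_{k\notin J_y}\int_{\R^n\setminus E}|a_k^we_y|\,dx
\le C\sum_{k\notin J_y}s(k)\omega_k(y)^{-N}\le C .
\]
Now \eqref{goal} follows from Chebyshev's inequality. For $0<h\le1$, the
pullback of $g$ under $(x,\xi)\mapsto(x,h\xi)$ is a lacunary H\"ormander metric
with the same constants. This proves (3)$\Rightarrow$(1) and the last assertion
of Theorem \ref{2.2}.

\smallskip
{\it Case} (M). Here the $R_k$ may keep the same width in some directions, so
the tails of the kernels need not be summable. We therefore use all heights
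$\lambda_i=2^i\lambda$, $i\ge0$. Since $\sum_kA_k(y)<\infty$, only finitely many
pairs have $A_k(y)>\lambda_i$, and none for large $i$. Apply Lemma \ref{3.4} to
them for each $i$. List all the resulting ellipsoids as $Q_1,\dots,Q_M$, in
order of decreasing height, and let $R(Q)$ be the translate of $Q$ centered at
$0$. For $0\le m\le M$ put
\begin{gather*}
\calR_y^m=\{U\}\cup\{R(Q_l):l\le m,\ y\in Q_l\},\qquad J_y^m=J(y,\calR_y^m),\\
f_m=\sum_yc_y\sum_{k\in J_y^m}a_k^we_y .
\end{gather*}
If $k\notin J_y^0$, then $|U|\le\nu_k\le C\omega_k(y)^{\kappa d}$. Hence
$\|V(a^wf-f_0)\|_{L^1}\le C\|\mu\|$ by Lemma \ref{3.3} (1). If $k\in J_y^M$,
then $A_k(y)\le\lambda$. Hence $\|f_M\|_{L^2}^2\le C\lambda\|\mu\|$ by Lemma
\ref{3.5}.

We claim that, if $Q=Q_m$ has height $\lambda_i$ and $S\ge2$, then
\begin{equation}\label{claim}
\int_{\R^d\setminus SQ}|V(f_{m-1}-f_m)|\,dx
\le\frac CS\Big\{\big(\lambda_i\mu(Q)|Q|\big)^{1/2}+\lambda_i|Q|\Big\},
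\end{equation}
where $SQ$ is the concentric dilate. Granting this, take $S=2^{1+i/(2d)}$ and
let $E$ be the union of all the sets $SQ$. Lemma \ref{3.4} gives
$|E|\le C\|\mu\|/\lambda$ and
$\int_{\R^d\setminus E}|V(f_0-f_M)|\,dx\le C\|\mu\|$. This yields \eqref{goal}.

To prove \eqref{claim}, note that $A_k(y)\le\lambda_{i+1}$ for
$k\in J_y^{m-1}$, because all ellipsoids of height $\lambda_{i+1}$ precede $Q$.
Let $s_k$ be the least $s$ with $R_k\subset sR(Q)$. Then $f_{m-1}-f_m$ is the
sum of $c_ya_k^we_y$ over the pairs with
\[
y\in Q,\qquad k\in J_y^{m-1},\qquad s_k\le\omega_k(y)^\kappa .
\]
Split it as $f'+f''$, where $f'$ contains the terms with $s_k\le2^\kappa$. For
those terms the last condition is automatic.

Let $\ell$ be a real affine function with $|\ell|\le1$ on $Q$, and let
$\ell_0=[\cdot,Z]$ be its linear part. Then $|Z|\le1$, and $g_k(Z)\le4^\kappa$
whenever $s_k\le2^\kappa$. So the symbols $\partial_Z^\alpha a_k$ with
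$s_k\le2^\kappa$ form a confined sequence, uniformly in $Q$ and $\ell$. We have
\begin{gather*}
\ell^wa_k^w-a_k^w\ell^w=\pm\sqrt{-1}\,(\partial_Za_k)^w,\qquad
\ell^w\pi(y)\gamma_1=\pi(y)(\ell(y)+\ell_0^w)\gamma_1,\\
\ell\,V_{\gamma_1}f'=V_{\gamma_1}(\ell^wf')-V_{\ell_0^w\gamma_1}f' .
\end{gather*}
By the first two identities, $(\ell^w)^\alpha f'$ for $\alpha\le d$ is a sum of
boundedly many expressions to which Lemma \ref{3.5} applies. By the third,
$\|\ell^dVf'\|_{L^2}^2\le C\lambda_i\mu(Q)$. Take for $\ell$ the coordinates in
which $Q$ is the unit ball. The Cauchy--Schwarz inequality gives
\[
\int_{\R^d\setminus SQ}|Vf'|\,dx\le CS^{-d/2}\big(\lambda_i\mu(Q)|Q|\big)^{1/2},
\]
which is enough since $d\ge2$.

For $f''$ we take absolute values. If $y\in Q$ and $x\notin SQ$, then
$|x-y|_k\ge S/(2s_k)$. For dyadic $T$, let $\Omega_{k,T}$ be the set of $y$ such
that $(y,k)$ occurs in $f''$ and $T/2<\omega_k(y)\le T$. It is empty unless
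$2^\kappa<s_k\le T^\kappa$. By \eqref{tail},
\begin{equation}\label{second}
\int_{\R^d\setminus SQ}|Vf''|\,dx\le\frac CS\sum_TT^{-N}\sum_k\mu(\Omega_{k,T}).
\end{equation}
Choose a maximal $6T$-separated subset of $\Omega_{k,T}$ for the norm
$|\cdot|_k$, with $n_{k,T}$ points. Since $A_k\le\lambda_{i+1}$ at these points,
$\mu(\Omega_{k,T})\le CT^{N_1}\lambda_in_{k,T}\nu_k$. For each chosen $y$, take
$X\in B_k$ with $|X-y|_k\le T$. For fixed $k$ and $T$, the sets $X+rR_k$ are
disjoint and lie in $3T^{\kappa+1}Q$. By \eqref{dual} and $g_k\le g_k^\sigma$,
every point $x$ of such a set has $k\in I_x$. Lemma \ref{3.3} (2) now gives
\[
\sum_kn_{k,T}\nu_k
\le C\int_{3T^{\kappa+1}Q}\#\{k\in I_x:2^\kappa<s_k\le T^\kappa\}\,dx
\le CT^{\kappa+(\kappa+1)d}|Q| .
\]
For large $N$, the right side of \eqref{second} is thus at most
$C\lambda_i|Q|/S$. This proves \eqref{claim}.

Finally, suppose $g_X(t,0)\le C|t|^2$. Then the iterated commutators of $a^w$
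with $D_1,\dots,D_n$ have symbols in $S(1,g)$, so they are bounded on $M^p$. For
$\chi\in C_c^\infty(\R^n)$ and $k,l\in\mathbb Z^n$, the norm of
$\chi(D-k)a^w\chi(D-l)$ on $L^p$ is therefore $O((1+|k-l|)^{-N})$. If
$\sum_k\chi(\cdot-k)^2=1$, the $M^{p,q}$-norm is equivalent to the $\ell^q$-norm
of $(\|\chi(D-k)f\|_{L^p})_k$. Young's inequality finishes the proof of Theorem
\ref{2.1} (1). \qed

\medskip
We turn to necessity, and no longer assume lacunarity. Each operator quasi-norm
occurring in the hypotheses, including its supremum over $h$ or $y$, is lower
semicontinuous on the Fr\'echet space $S(1,g)$. By Baire's theorem, if it is
finite everywhere, then it is bounded on bounded sets. Fix functions
$\theta_j\ge0$, bounded in $S(1,g)$, supported in $4B_j$ and equal to $1$ on
$3B_j$. The finite sums $\sum\pm\theta_j$ form a bounded subset of $S(1,g)$.

We shall use an elementary fact, which follows from a linear change of variables.
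Let $G$ be a positive definite form on $\R^d$ and $\zeta\in\R^d$.
\begin{itemize}
\item[$(**)$] If $c\,\mathbf 1_{\{G(\cdot-\zeta)\le c\}}\le\phi
\le C(1+G(\cdot-\zeta))^{-d-1}$, then $|\widehat\phi|\ge c'(\det G)^{-1/2}$ on
the ball of radius $c'$ for the dual norm. Here $c'>0$ depends only on $c,C,d$.
\end{itemize}

\begin{lem}\label{3.6}
Let $E_j$ be finitely many ellipsoids, and let
$|H_j|\ge c|E_j|^{-1}\mathbf 1_{E_j}$.
\begin{enumerate}
\item If $\|\sum\pm H_j\|_\wk\le C$ for all signs, then
$\sum|E_j|^{-1}\le C'\max|E_j|^{-1}$.
\item If $1\le p<2$, $\|\sum\pm H_j\|_{L^p}\le C$ for all signs, and
$\sum|E_j|^{-1}\sim1$, then $\min|E_j|\le C'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H=(\sum|E_j|^{-2}\mathbf 1_{E_j})^{1/2}$. Then
$\|H\|_{L^2}^2=\sum|E_j|^{-1}$ and
$\|H\|_{L^\infty}^2\le\|H\|_{L^2}^2\max|E_j|^{-1}$. At each point, random signs
give $|\sum\pm H_j|\ge c'H$ with probability bounded below. So $H$ is bounded in
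weak $L^1$ in (1), and in $L^p$ in (2). The assertions follow from
$\|H\|_{L^2}^2\le2\|H\|_{L^\infty}\|H\|_\wk$ and
$\|H\|_{L^2}^2\le\|H\|_{L^\infty}^{2-p}\|H\|_{L^p}^p$.
\end{proof}

\noindent
{\it Proof of Theorem \ref{2.1} {\rm (2)} and {\rm (3)}}.
For $j\in I_y$ let $H_j=V\theta_j^we_y$, and take $X\in2B_j\cap F_y$. If
$|x-y|_j$ is small, write $x-y=t_1+t_2$ as in \eqref{dual}. Then $(**)$ applies
to $\phi(Z)=\theta_j(Z)e^{-|Z-(x+y)/2|^2}$, with $G=G_j$ and $\zeta=X+t_1/2$. By
\eqref{kernel}, $|H_j|\ge c/\nu_j$ on $y+cR_j$. Under the hypothesis of (2),
Lemma \ref{3.6} (1), applied to the indices with $v\le\nu_j\le2v$, gives
\eqref{volume}.

Assume \eqref{volume}, and let $\Lambda_j^2$ be the largest eigenvalue of $g_j$.
For a Beals--Fefferman metric, $\varphi\Phi\ge1$, so
$\nu_j\sim(1+\Lambda_j)^n$. A large subset of $I_y$ thus contains $i,j$ with
$\Lambda_i\le\Lambda_j/2$ for which the same one of $\varphi,\Phi$ is the
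smaller. Then $g_i\le g_j/4+G_0$, which gives \eqref{lacunary}.

For $n=1$ we have $\det g_j\le1$, so $\nu_j\sim1+\Lambda_j$. A large subset of
$I_y$ contains $i,j$ with $1\le\Lambda_i\le\Lambda_j/(3C_0)$, and then $3B_i$
and $3B_j$ are disjoint. Let $t_i,t_j$ be unit eigenvectors for the smaller
eigenvalues of $g_i,g_j$. The boxes $3B_i,3B_j$ contain segments in these
directions, centered in $F_y$ and of half-length $r\Lambda_i$. The segments do
not cross, so $|[t_i,t_j]|\le2/(r\Lambda_i)$. Consequently
\[
g_i(Z)\le\Lambda_i^2[t_i,Z]^2+|Z|^2
\le2\Lambda_i^2[t_j,Z]^2+C|Z|^2\le\tfrac14g_j(Z)+C|Z|^2,
\]
and \eqref{lacunary} holds again.

In (3) we may assume $p,q<2$ by duality. Since
$M^1\subset M^{p,q}\subset M^{\max(p,q)}$, Lemma \ref{3.6} (2) and \eqref{total}
give $j\in I_y$ with $\nu_j\le C$. Thus $g_X\le CG_0$ at a point $X\in F_y$. If
$g=g^\sigma$, then $g_X\sim G_0$ by duality. The bound
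$(g_X/g_Y)^{\pm1}\le C_0(1+g_X^\sigma(X-Y))^{N_0}$ extends this to all
$Y\in F_y$. Hence $S(1,g)=S^0_{0,0}$. \qed

\medskip
From now on we are in case (L).

\begin{lem}\label{3.7}
Assume condition {\rm (2)} of Theorem \ref{2.2}. Then, uniformly in $y$:
\begin{enumerate}
\item Condition \eqref{volume} holds.
\item For every positive definite form $P$ and every $\xi_0\in\R^n$, there are
$j$ and $\xi$ with $(y,\xi)\in2B_j$, $P(\xi-\xi_0)\le1$ and $G_j\le CP$.
\item There are $N_2,K_1\ge1$ such that any $N_2$ elements of $I_y$ include
$i\ne j$ with $R_i\subset K_1R_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\widehat f=e^{-P(\cdot-\xi_0)}$, so that $\|f\|_{L^1}=1$. Consider the $j$
for which $2B_j$ meets $\{y\}\times\{P(\cdot-\xi_0)\le1\}$. By $(**)$, Lemma
\ref{3.6} (1) applies to any subfamily of the functions $\theta_j(y,D)f$, with
$|E_j|\sim\det(G_j+P)^{1/2}$. Letting $P\to0$ for a fixed finite subfamily gives
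(1). For the whole family, $\sum|E_j|^{-1}\ge c(\det P)^{-1/2}$, because the
boxes cover the fiber. So $\det(G_j+P)\le C\det P$ for some $j$, which gives
(2).

For (3), suppose that $m$ indices in $I_y$, labeled $1,\dots,m$, satisfy
$R_i\not\subset K_1R_j$ for all $i\ne j$. We show that this is impossible if $m$
is large and $K_1$ is large in terms of $m$. Let
$k_j=\calF^{-1}[\theta_j(y,\cdot)]$ and $(y,\xi_j)\in2B_j$. Then
\[
|k_j(x)|\le C\nu_j^{-1}(1+|x|_j)^{-n-1},\qquad
\int k_j(x)e^{-i\xi_j\cdot x}dx=1 .
\]
Fix $\tau$, independent of $j$, such that $\int_{|x|_j>\tau/4}|k_j|\le1/2$.

Tile $\R^n$ by a grid of cubes of side $\tau$ for the Euclidean norm
$|\cdot|_j$, with a uniformly random shift. Mark each cube independently with
probability $1/m$. Put $\phi_j(x)=m(1+\cos(\xi_j\cdot x+\vartheta))$ on a marked
cube, with an independent uniform phase $\vartheta$ for each cube, and
$\phi_j=0$ elsewhere. Do this independently for $j=1,\dots,m$. The random
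function $f=\prod_j\phi_j$ is bounded, nonnegative and stationary, with mean
$1$. Apply the weak type estimate to $f$ restricted to a large ball, take
expectations, and let the radius tend to infinity. Since $k_j\in L^1$, we
obtain, for all signs and all $\lambda>0$,
\begin{equation}\label{stationary}
\lambda\,\mathbb P\Big(\Big|\sum_j\pm k_j*f(0)\Big|>\lambda\Big)\le C .
\end{equation}

The function $\prod_{i\ne j}\phi_i$ has mean $1$ and is independent of $\phi_j$.
Its values at $x,x'$ are uncorrelated unless $x-x'\in\sqrt n\,\tau R_i$ for some
$i\ne j$. Since $R_j\not\subset K_1R_i$, a translate of $\sqrt n\,\tau R_i$ lies
in a slab of $|\cdot|_j$-width $C/K_1$, on which $|k_j|$ has integral at most
$C/K_1$. Hence
\begin{equation}\label{variance}
\mathbb E\,|k_j*f(0)-k_j*\phi_j(0)|^2\le C_m/K_1 .
\end{equation}

With probability $2^{-n}/m$, the origin lies in the middle half of a marked cube
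of the $j$th grid. In that event, as a function of the phase $\vartheta$ of this
cube, $k_j*\phi_j(0)$ is a trigonometric polynomial of degree one. Its
coefficient of $e^{i\vartheta}$ has modulus at least $m/4$. Thus
$|k_j*\phi_j(0)|\ge m/8$ with probability at least $c/m$. These $m$ events are
independent, so one of them occurs with probability at least $1-e^{-c}$.
Averaging over the signs, we find signs for which
$|\sum\pm k_j*\phi_j(0)|\ge m/8$ with probability at least $(1-e^{-c})/2$. By
\eqref{variance}, this contradicts \eqref{stationary} with $\lambda=m/16$, if
first $m$ and then $K_1$ are large.
\end{proof}

\noindent
{\it End of the proof of Theorem \ref{2.2}}.
Assume (1), and let $a$ have compact support. The change of variables
$x\mapsto y+hx$ turns $a^w(x,hD)$ into the Weyl operator of $a(y+hx,\xi)$, with
the same weak type norm. As $h\to0$, this operator converges pointwise to
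$a(y,D)$ on Schwartz functions. Fatou's lemma gives (2) for the finite sums of
$a\psi_k$ with $a\in S(1,g)$, uniformly, and then for $a$ itself.

Assume (2). Suppose that a finite set $I\subset I_y$ contains no pair with
$2R_i\subset R_j$. We must bound its size. If $I$ is large, Lemma \ref{3.7} (3)
and Ramsey's theorem give $j_0\in I$ and a large $I'\subset I$ such that
$R_i\subset K_1R_{j_0}$ for $i\in I'$. Let $s(j)$ be the least $s$ with
$R_j\subset sR_{j_0}$. Then $1/2<s(i)\le K_1$ on $I'$. Put
\[
C_1=2C_0K_1,\qquad b=2C_1^2K_1,\qquad\Lambda=b^{N_2},
\]
and measure lengths in the fiber by $G_{j_0}^{1/2}$.

Let $i\in I'$ and $(y,\xi_i)\in2B_i$. By Lemma \ref{3.7} (2), within distance
$C\Lambda$ of $\xi_i$ there is a point of a box $2B_j$ with
$s(j)\le1/\Lambda$. Walk from $\xi_i$ to this point in at most $C\Lambda^2$
steps of length at most $r/\Lambda$. At each point choose a box $2B_k$
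containing it, beginning with $k=i$ and ending with $k=j$. Stop as soon as
$s(k)\notin(1/\Lambda,\Lambda)$. As long as $s(k)<\Lambda$, the next point lies
in $3B_k$, so consecutive ellipsoids $R_k$ agree up to the factor $C_0$. This
has two consequences. First, all $\nu_k$ on the walk agree with $\nu_i$ up to a
constant factor $C_2$. Second, $s(k)$ comes within the factor $C_1$ either of
every number in $[1/\Lambda,1]$ or of every number in $[1,\Lambda]$.

If $I'$ is large, \eqref{volume} provides $i_1,\dots,i_{N_2}\in I'$ for which
the same alternative holds and $\nu_{i_{m+1}}>C_2^2K_1^n\nu_{i_m}$. On the $m$th
walk choose $k_m$ with $s(k_m)$ within the factor $C_1$ of $b^{-m}$ in the first
alternative, and of $\Lambda b^{-m}$ in the second. For $m<m'$ we then have
\[
s(k_m)>K_1s(k_{m'}),\qquad \nu_{k_{m'}}>K_1^n\nu_{k_m}.
\]
The first inequality excludes $R_{k_m}\subset K_1R_{k_{m'}}$, and the second
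excludes $R_{k_{m'}}\subset K_1R_{k_m}$. This contradicts Lemma \ref{3.7} (3).
Hence the size of $I$ is bounded independently of $y$, and $g$ is lacunary on
fibers. \qed

\end{document}
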